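# Regular Expressions with Backreferences Describe Context-Free Languages of Infinite Index

Claude

*Autonomous unpublished manuscript*

**Abstract.** Regular expressions with backreferences (*rewbs*) describe only indexed languages, and in fact only EDT0L languages. Their class is incomparable with the context-free languages (CFLs) and with the multiple context-free languages (MCFLs). We study the overlap of these classes and show that it is larger than the known examples suggest. First, a rewb with no capture or reference under a star can describe a CFL that has no context-free grammar of finite index. Hence the context-free EDT0L languages, and even those that are EDT0L of finite index, are not all derivation-bounded. Second, a rewb without captured references can describe a CFL that has no non-branching multiple context-free grammar. Hence unbounded copying can be indispensable to a rewb even when its language is context-free. Third, a rewb can describe an MCFL that is not well-nested, so not every indexed MCFL is well-nested. All three results follow from one lower bound on the branching of derivation trees.

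## 1 Introduction

A *rewb* is a regular expression in which a subexpression can capture the string it matches, and a later *reference* matches that string again. Most practical regular expression engines offer this feature.

**Example 1.** The rewb $(_1a^*)_1\,b\,\backslash1$ describes the context-free language $\{a^nba^n\mid n\ge0\}$. Putting the reference under a star gives $(_1a^*)_1(b\,\backslash1)^*$, whose language is not even multiple context-free [20]. In the other direction, no rewb describes $\{a^nb^n\mid n\ge0\}$ [2].

Nogami and Terauchi proved that rewb languages are indexed [19], and later that they are EDT0L [20]. They also showed that *closed-star* rewbs, which use each captured string a bounded number of times, describe unary (non-branching) MCFLs. The unary MCFLs are exactly the EDT0L languages of finite index.

These results leave open what happens where the classes meet. A rewb copies, but it has no recursion. A context-free or multiple context-free grammar has branching recursion, but it cannot copy without bound. One expects a language with both kinds of description to need neither ability. This suggests three questions.

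- **(Q1)** Does every context-free EDT0L language have a context-free grammar of finite index? Does this hold at least for the CFLs that are unary MCFLs?
- **(Q2)** If a rewb describes an MCFL, is that language a unary MCFL?
- **(Q3)** Well-nested MCFLs are indexed. Is every indexed MCFL well-nested?

We recall a positive answer to (Q1) as a conjecture from around 1980, associated with Greibach [10] and Latteux [13]. This attribution is from memory, and no proof depends on it. We know of no earlier answer to any of the three questions. We answer all of them negatively, with rewbs as counterexamples.

- **(a)** Some closed-star rewb describes a CFL that has no context-free grammar of finite index. (Section 5, Theorem 15)
- **(b)** Some rewb without captured references describes a CFL that is not a unary MCFL. (Section 5, Theorem 16)
- **(c)** Given a context-free grammar together with an equivalent rewb, it is undecidable whether their language has a closed-star rewb. (Section 5, Corollary 18)
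- **(d)** Some rewb describes a 2-MCFL that is not a well-nested MCFL. (Section 6, Theorem 19)

Our words store the same numbers twice: once in a table, and once on the brackets of a Dyck word. A word whose two parts disagree is accepted outright, and both formalisms can detect a disagreement. For the remaining words, "all rows of the table are equal" means the same as "matching brackets carry equal numbers". A rewb checks the first statement and a context-free grammar checks the second. The main work is to show that no mixture of the two methods avoids both copying and branching.

Section 2 discusses related work and Section 3 fixes notation. Section 4 constructs the languages, Sections 5 and 6 prove the results, and Section 7 concludes. Three elementary lemmas are proved in the appendix.

## 2 Related Work

We first discuss rewbs. We use the semantics of Schmid [24], as do [19, 20]. Berglund and van der Merwe [2] compare the variants in the literature. Uezato [26] showed that rewbs with lookaheads capture nondeterministic logarithmic space.

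Next we discuss CFLs and EDT0L languages. The CFLs of finite index are the derivation-bounded languages of Ginsburg and Spanier [9], and they are EDT0L of finite index [22]. The latter class is also the class of output languages of deterministic two-way finite transducers [6]. Earlier work on the converse supports a positive answer to (Q1), since the standard CFLs of infinite index were all shown not to be EDT0L:

- Dyck languages on sufficiently many pairs, by Ehrenfeucht and Rozenberg [5];
- all generators of the CFLs, by Latteux [13];
- the Dyck language on one pair, by Rozoy [23];
- the word problem of $\mathbb Z$, by Bishop, Elder, Evetts, Gallot and Levine [3].

MCFLs that are not well-nested were given by Kanazawa and Salvati [12] and recently by Yuyama [28].

Finally we credit the techniques we borrow. Accepting all invalid computations goes back to Hartmanis [11] and Baker and Book [1], and Freydenberger [8] did it with rewbs. Maslic and Shallit [16] recently used it for Bucher's density problem. Wagner [27] and Brandenburg [4] refuted other conjectured descriptions of intersections of language families. Counting dimensions of semilinear sets appears in Liu and Weiner [15]. Lemma 14(a) is a simple relative of a result of Pach, Solymosi and Tardos [18], and Lemma 14(b) is the classical cutwidth bound for binary trees [14].

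## 3 Preliminaries

We write $[n]=\{1,\dots,n\}$ and $\mathbb N_+=\mathbb N\setminus\{0\}$.

A rewb is a regular expression that may contain *captures* $(_i\,\alpha\,)_i$ and *references* $\backslash i$. The reference $\backslash i$ matches the string most recently matched by a capture labeled $i$. In our expressions every reference comes after its capture, so the treatment of unbound references does not matter. A *captured reference* is a reference inside a capture. We need only one property of the closed-star condition of [20]: it holds when no capture or reference occurs under a star.

An *$m$-MCFG* [25] is a grammar whose nonterminals derive tuples of at most $m$ strings. A rule $A\to F[A_1,\dots,A_l]$ builds a tuple for $A$ by concatenating terminals and components of tuples for $A_1,\dots,A_l$. Each component is used exactly once. (Allowing components to be dropped does not change the classes below.) The start symbol derives single strings. The grammar is *unary* if $l\le1$ in every rule. Context-free grammars are the 1-MCFGs.

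Each position of a derived word is *written* by exactly one node of the derivation tree, namely the node whose rule supplies that letter. Let $Y(\nu)$ be the set of positions written in the subtree rooted at $\nu$. In an $m$-MCFG, $Y(\nu)$ is a union of at most $m$ intervals.

We use two known results. Well-nestedness enters only through the second.

**Fact 2** ([20]). Every rewb describes an EDT0L language. Every closed-star rewb describes a unary MCFL.

**Fact 3** ([12]). Let $\natural$ be a new letter. If $\{w\natural w\mid w\in L_0\}$ has a well-nested MCFG, then it has a unary MCFG.

**Definition 4.** The *Strahler number* of a leaf is $0$. That of an inner node is the maximum over its children, plus one if at least two children attain the maximum. An MCFG has *finite index* if, for some $\sigma$, every word of its language has a derivation tree whose root has Strahler number at most $\sigma$.

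Every unary MCFG has finite index. For context-free grammars, the definition is equivalent to the usual one, which asks for derivations with boundedly many nonterminals in each sentential form [7].

## 4 Languages with both a rewb and a context-free grammar

**Definition 5.** Let $N\ge2$ and $n\ge1$. An *address* is a pair $(c,k)\in[N]\times[n]$, with *row* $c$ and *key* $k$. A *layout* of size $(N,n)$ is a well-bracketed word over $\{\langle,\rangle\}$ with an address attached to each bracket. Its matching pairs, called *chords*, must be as follows. For each $c\in[N-1]$ and $k\in[n]$, exactly one chord opens at address $(c,k)$ and closes at $(c+1,k)$, and there are no other chords.

Fix a nondeterministic counter machine $M$ with $p\ge2$ counters, all initially zero, and a finite set $I$ of instructions. An instruction may test counters for zero, adds $-1$, $0$ or $1$ to each counter, and specifies which instructions may follow. Some instructions *print* an opening or a closing bracket. The address of that bracket is $(c,k)$, where $k$ is the content of counter 1 and $c$ that of counter 2.

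We require that the halting computations of $M$ print exactly the layouts. A computation that prints a layout of size $(N,n)$ must halt with $n$ in counter 1 and $N$ in counter 2. Such a machine exists because counter machines are universal [17]: it guesses a code of a layout, checks it, and prints the layout.

Let $\Sigma=\{a,b,\#,\diamond\}\cup I$. Our words consist of a *table* followed by a *history*. The table of a matrix $y\in\mathbb N_+^{[N]\times[n]}$ is
$$
\#a^1\diamond u_1\;\;\#a^2\diamond u_2\;\cdots\;\#a^N\diamond u_N,
\qquad u_c=a^1b^{y_{c,1}}a^2b^{y_{c,2}}\cdots a^nb^{y_{c,n}}.
$$
We call $a^c$ the *header* of row $c$. The history of a computation is a concatenation of *steps*
$$
t\,b^{e}\diamond a^{r_1}\diamond a^{r_2}\cdots\diamond a^{r_p},
$$
one for each executed instruction $t$. Here $r_1,\dots,r_p$ are the counter contents when $t$ is executed. We have $e\ge1$ if $t$ prints, and $e=0$ otherwise.

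**Definition 6.** A word is *consistent* if it is the table of a matrix $y$ followed by the history of a halting computation such that

- the printed layout has the same size $(N,n)$ as $y$, and
- every step that prints a bracket with address $(c,k)$ has $e=y_{c,k}$.

Let $K$ be the set of consistent words and $K_N$ the set of those with $N$ rows. Let $K^=$ be the set of consistent words whose matrix has all rows equal. Put
$$
L=(\Sigma^*\setminus K)\cup K^=,\qquad L_N=(\Sigma^*\setminus K_N)\cup K^= .
$$

**Lemma 7.** The languages $\Sigma^*\setminus K$ and $\Sigma^*\setminus K_N$ are linear context-free. Each is described by a rewb with three labels, no captured reference, and no capture or reference under a star.

*Proof.* Consistency is the conjunction of three groups of conditions. We describe the violations of each group.

(i) *Regular conditions.* The word lies in $(\#a^+\diamond(a^+b^+)^+)^+$ followed by steps of the right shape. The first header and the first key of each row are $a$. The counters start at zero, all tests succeed, and the instructions follow the control flow from start to halt. For $K_N$, the letter $\#$ also occurs exactly $N$ times. The words violating (i) form a regular language.

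(ii) *Comparisons of two blocks of $a$'s.* Consecutive headers increase by one, and so do consecutive keys in a row. Each counter changes between consecutive steps as the instruction prescribes. The last header equals the final counter 2, and the last key of every row equals the final counter 1.

Among words satisfying (i), the violations of (ii) are given by finitely many languages
$$
\bigcup_{j\ne i+d}R_1\,a^i\,R_2\,a^j\,R_3,\qquad d\in\{-1,0,1\},
$$
where the regular sets $R_1,R_2,R_3$ locate the two maximal blocks. Factor $a^{\min(i,j)}$ out of both blocks. The language then becomes a union of two languages described by rewbs
$$
R_1\,(_1a^*)_1\,F\,R_2\,\backslash1\,F'\,R_3
$$
with regular $F,F'\subseteq a^*$. These languages are linear.

(iii) *Agreement of history and table.* Among words satisfying (i) and (ii), a printing step disagrees with the table exactly when the word matches
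$$
\Sigma^*\#\,(_1a^+)_1\diamond(a^+b^+)^*\,(_2a^+)_2\,(_3b^+)_3\;F\,R_4\,F'\;\backslash3\diamond\backslash2\diamond\backslash1\;R_5
$$
with $(F,F')=(b^+,\varepsilon)$ or $(\varepsilon,b^+)$. Here $R_4$ is the set of words that do not begin with $b$ and end with a printing instruction, and $R_5$ is the set of words that do not begin with $a$. The three copied blocks are nested and unary, so these languages are linear too.

The complement of $K$, or of $K_N$, is the union of all these languages. ∎

**Proposition 8.** The languages $L$ and $L_N$ are context-free. The language $L$ is described by a rewb with three labels and no captured reference. Each $L_N$ is described by such a rewb that is also closed-star.

*Proof.* A consistent word lies in $K^=$ if and only if it matches
$$
\#a^+\diamond(_1(a^+b^+)^+)_1\;(\#a^+\diamond\backslash1)^*\;I\,\Sigma^* .
$$
The union of this rewb with that of Lemma 7 describes $L$. For $L_N$, replace the starred factor $(\#a^+\diamond\backslash1)^*$ by $N-1$ copies of its body.

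For context-freeness, let $\varphi$ be a finite-state transduction that acts as follows. It turns a step printing an opening bracket into $\langle\,b^e$, turns a step printing a closing bracket into $\bar b^{\,e}\,\rangle$, and erases everything else. Let $D$ be the inverse image under $\varphi$ of the language of the grammar
$$
S\to\varepsilon\mid\langle X\rangle S,\qquad X\to bX\bar b\mid bS\bar b .
$$
Then $D$ is context-free. A consistent word lies in $D$ if and only if the two ends of every chord carry the same number. By Definitions 5 and 6, this says that $y_{c,k}=y_{c+1,k}$ for all $c<N$ and all $k$. Hence $L=(\Sigma^*\setminus K)\cup D$ and $L_N=(\Sigma^*\setminus K_N)\cup D$. ∎

## 5 Every grammar for these languages must branch

**Theorem 9.** Let $G$ be an $m$-MCFG and let $N>2m$. If $L(G)\cap K_N=K^=\cap K_N$, then $G$ does not have finite index.

We first explain the argument. Cut a derivation tree into regions that each handle a bounded number of entries. For almost every key, the $N$ entries with that key must be linked through common regions. Otherwise we could change some of them and keep the others. A region sees at most $2m$ entries of one key in the table, so the table alone cannot link all $N$. If the layout is scrambled, the only other useful links are chords. Many chords therefore stay inside single regions, and this forces the derivation tree to imitate the branching of the Dyck word.

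Fix $G$ and $N$ as in the theorem. Let $f\ge1$ bound the number of nonterminals on the right-hand side of a rule, and let $g$ bound the number of terminal occurrences in a rule. Put
$$
s=24N(g+10m^2f).
$$
These constants do not depend on the parameter $h$ introduced next.

### 5.1 The test words

Define Dyck words by $E_0=\varepsilon$ and
$$
E_\ell=\langle^{2^\ell}\,E_{\ell-1}E_{\ell-1}\,\rangle^{2^\ell}.
$$
We view $E_h$ as a complete binary tree with $h$ levels, in which a node at depth $j$ owns $2^{h-j}$ nested chords. It has $n=h2^h$ chords. We take $h$ large enough that $n\ge\max(s,40m^2)$.

We use layouts of size $(N,n)$ whose bracket word is $E_h^{N-1}$. The chords of the $c$-th copy join row $c$ to row $c+1$, and they receive their keys through a bijection with $[n]$.

A *slot* is a maximal block of $b$'s. A consistent word with such a layout has $Nn$ table slots followed by $2(N-1)n$ bracket slots, so $R\le3Nn$ slots in total. Every slot has an address. A *window* is a set of $s$ consecutive slots.

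An *item* is a table slot or a chord, and every item has a key. An *accident* between two windows, which may be equal, is a pair of distinct items such that

- one item has a slot in the first window and the other has a slot in the second,
- the items have the same key, and
- they are not both table slots.

**Lemma 10.** For all large $h$, the bijections can be chosen so that the accidents between any two windows involve at most two keys.

The proof, by random choice, is in Appendix A. Fix such a layout and one computation that prints it.

For $e\in\mathbb N_+^R$, let $w(e)$ be the word with the headers, keys, instructions and counters determined by these choices, and with slot lengths $e$. For $y\in\mathbb Q^{[N]\times[n]}$, let $\mathrm{val}(y)\in\mathbb Q^R$ give each slot the entry of $y$ at its address. For $x\in\mathbb Q^n$, let $\mathrm{diag}(x)$ be $\mathrm{val}$ of the matrix whose rows all equal $x$. By the hypothesis on $G$, every matrix $y$ of positive integers satisfies
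$$
w(\mathrm{val}(y))\in L(G)\iff\text{all rows of }y\text{ are equal.}\tag{1}
$$

### 5.2 Cutting derivation trees

Call the first letter of each slot its *mark*.

**Lemma 11.** Every derivation tree of a word $w(e)$ has a set $Z$ of at most $2R/s$ nodes with the following property. Deleting $Z$ leaves $q\le f|Z|+1$ connected components, called *regions*. Each region writes at most $s$ marks, and the positions it writes form at most $2m$ intervals.

The proof is in Appendix B. A slot is *whole* in a region if that region writes all its letters. A slot that is whole in no region is *broken*.

A broken slot contains either a letter written by a node of $Z$, or the last position of one of the intervals of a region. So the number $\beta$ of broken slots satisfies
$$
\beta\le g|Z|+2mq.\tag{2}
$$
The whole slots inside one interval of a region are consecutive, and there are at most $s$ of them. So the whole slots of a region are covered by at most $2m$ windows.

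For each key $k$, define a graph $\Gamma_k$ on the addresses $(1,k),\dots,(N,k)$. Two addresses are adjacent if they are the addresses of slots that are whole in the same region.

**Lemma 12.** For each $x\in\mathbb N_+^n$, choose any derivation tree $T_x$ of $w(\mathrm{diag}(x))$ and cut it as in Lemma 11. Then, for some $x$, at most $\beta$ of the graphs $\Gamma_k$ of $T_x$ are disconnected, where $\beta$ is the number of broken slots of $T_x$.

*Proof.* **Step 1: exchanging pieces.** The set $\{w(e)\mid e\in\mathbb N_+^R\}$ is accepted by a deterministic finite automaton whose state, after reading a $b$, identifies the current slot. Apply the standard product construction [25] to $G$ and this automaton, and rename each $b$ of slot $\rho$ as $b_\rho$. The resulting grammar $G'$ derives exactly the renamed words $w(e)$ that lie in $L(G)$. Each $T_x$ becomes a derivation tree of $G'$ with the same nodes writing the same positions.

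Call the regions and the individual nodes of $Z$ *pieces*. The *type* of $T_x$ consists of the tree formed by its pieces together with, for each piece,

- whether it is a region,
- the nonterminal of $G'$ at its root, and
- the set of slots in which it writes a letter.

The number of pieces is bounded independently of $x$, so there are finitely many types.

Fix a type and one of its pieces $P$. Consider the partial derivation trees of $G'$ that have the same root nonterminal as $P$, have the same multiset of unexpanded nonterminals, and write $b_\rho$ only for slots $\rho$ in which $P$ writes. Let $A_P\subseteq\mathbb N^R$ be the set of vectors counting the letters $b_\rho$ in these partial trees.

The set $A_P$ is semilinear by Parikh's theorem [21]. Indeed, treat unexpanded nonterminals as extra terminals, ignore the order of letters, and impose the stated constraints on the counts. Moreover, one partial tree for each piece can be assembled into a derivation tree of $G'$. Therefore
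$$
a_P\in A_P\text{ for all }P\quad\Longrightarrow\quad \textstyle\sum_Pa_P\in\mathbb N_+^R\ \text{ and }\ w\big(\sum_Pa_P\big)\in L(G).\tag{3}
$$

**Step 2: linear maps.** Write every $A_P$ as a finite union of linear sets. Let $a_P(x)$ be the vector of the piece $P$ of $T_x$. Classify the vectors $x$ by the type of $T_x$ and by a choice, for each $P$, of one of these linear sets containing $a_P(x)$. There are finitely many classes.

Within a class, express each $a_P(x)$ as the base vector plus a combination of the periods. Let $\gamma(x)$ list the coefficients for all $P$. By Dickson's lemma, the class is a finite union of sets $\{x\mid\gamma(x)\ge\gamma(x^0)\}$ with $x^0$ in the class.

Finitely many affine hyperplanes cannot cover $\mathbb N_+^n$. Hence one of these sets contains $x^1,\dots,x^n$ such that the vectors $x^j-x^0$ form a basis of $\mathbb Q^n$. We prove the lemma for $x^0$.

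Put $d_P^j=a_P(x^j)-a_P(x^0)$. This is a nonnegative integer combination of the periods chosen for $P$, so
$$
a_P(x^0)+\sum_j\lambda_jd_P^j\in A_P\qquad\text{for all }\lambda\in\mathbb N^n.\tag{4}
$$
Define linear maps $\Delta_P:\mathbb Q^n\to\mathbb Q^R$ by $\Delta_P(x^j-x^0)=d_P^j$. Then $\sum_P\Delta_P=\mathrm{diag}$, and $\Delta_P(\xi)$ vanishes on the slots in which $P$ does not write. Consequently, if a slot $\rho$ with key $k$ is whole in $P$, then
$$
\Delta_P(\xi)_\rho=\xi_k\qquad\text{and}\qquad\Delta_{P'}(\xi)_\rho=0\ \text{ for }P'\ne P.\tag{5}
$$

*Claim.* If $\sum_P\Delta_P(\xi_P)=\mathrm{val}(y)$ for some vectors $\xi_P\in\mathbb Q^n$ and some rational matrix $y$, then all rows of $y$ are equal.

To see this, write $\xi_P=\sum_j\epsilon_{P,j}(x^j-x^0)$. After scaling, we may assume that all $\epsilon_{P,j}$ and all entries of $y$ are integers. Choose an integer $B\ge\max|\epsilon_{P,j}|$, and apply (4) to each piece $P$ with $\lambda_j=B+\epsilon_{P,j}$. The resulting vectors sum to
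$$
\mathrm{diag}(x')+\mathrm{val}(y),\qquad x'=x^0+B\sum_j(x^j-x^0).
$$
This is $\mathrm{val}(y')$ for $y'_{c,k}=x'_k+y_{c,k}$. By (3), $y'$ is positive and $w(\mathrm{val}(y'))\in L(G)$. By (1), the rows of $y'$ are equal, and so are those of $y$.

**Step 3: counting dimensions.** Let $V$ be the space of rational matrices $y$ that are constant on each connected component of each $\Gamma_k$. Its dimension is the total number of these components.

For $y\in V$ and a piece $P$, define $\xi_P(y)\in\mathbb Q^n$ as follows. If $P$ is a region with a whole slot of key $k$, the $k$-th coordinate is the entry of $y$ at the address of that slot. Otherwise it is $0$. This is well defined because $y\in V$, and it is linear in $y$.

By (5), the vector $\sum_P\Delta_P(\xi_P(y))$ agrees with $\mathrm{val}(y)$ on all whole slots. Agreement on the broken slots imposes $\beta$ linear equations on $y$. By the Claim, every solution has equal rows, so the solution space has dimension at most $n$. Hence $\dim V\le n+\beta$. Each of the $n$ graphs has at least one component, so at most $\beta$ of them are disconnected. ∎

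Call a chord *local* if its two slots are whole in the same region.

**Lemma 13.** The tree given by Lemma 12 has at least $n/2$ local chords.

*Proof.* Call a key $k$ *bad* if $\Gamma_k$ is disconnected, or if two distinct items with key $k$, not both table slots, have slots that are whole in the same region.

The whole slots of a region are covered by $2m$ windows. By Lemma 10, each region therefore makes at most $2(2m)^2=8m^2$ keys bad for the second reason. By Lemma 12, (2) and Lemma 11, the number of bad keys is at most
$$
\beta+8m^2q\;\le\;(g+10m^2f)\,|Z|+10m^2\;\le\;(g+10m^2f)\frac{6Nn}{s}+10m^2\;\le\;\frac n2 .
$$

Let $k$ be a key that is not bad. Every edge of $\Gamma_k$ comes from two table slots or from a local chord. Table slots with key $k$ are $n\ge s$ slots apart, so a window contains at most one of them. Thus at most $2m$ of them are whole in any one region.

Each address has only one table slot. The edges coming from two table slots therefore form disjoint cliques of size at most $2m$. Since $\Gamma_k$ is connected and has $N>2m$ vertices, some chord with key $k$ is local. ∎

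### 5.3 Local chords force branching

An *embedding* of one complete binary tree in another maps the left and right subtrees of each node $v$ into the left and right subtrees, respectively, of the image of $v$. An edge *leaves* a set of vertices if exactly one of its ends lies in the set. The following facts are proved in Appendix C.

**Lemma 14.**

(a) Let $S$ be a set of nodes of a complete binary tree. A complete binary tree with at least $\frac12\sum_{v\in S}2^{-\mathrm{depth}(v)}$ levels can be embedded with its image in $S$.

(b) Every linear order on the vertices of a complete binary tree with $d$ levels has an initial segment left by at least $\lfloor d/2\rfloor$ edges.

(c) Let a tree have Strahler number at most $\sigma$ and at most $f$ children per node. Its nodes can be ordered so that every initial segment is a union of at most $f(\sigma+1)$ full rooted subtrees.

*Proof of Theorem 9.* Suppose that every word of $L(G)$ has a derivation tree of Strahler number at most $\sigma$. Choose all the trees $T_x$ with this property, and let $T$ be the one given by Lemma 12.

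By Lemma 13, some copy of $E_h$ contains at least $n/(2N)=h2^h/(2N)$ local chords. Let $S$ be the set of nodes of this copy that own a local chord. A node at depth $j$ owns only $2^{h-j}$ chords, so
$$
\sum_{v\in S}2^{-\mathrm{depth}(v)}\ge\frac h{2N}.
$$
By Lemma 14(a), a complete binary tree $H$ with $d\ge h/(4N)$ levels embeds in $S$. Choose one local chord for each vertex of $H$. The opening slots of these chords occur in the preorder of $H$, and their closing slots occur in its postorder.

For a node $\nu$ of $T$, let $O(\nu)$ be the set of vertices of $H$ whose opening mark lies in $Y(\nu)$. Define $C(\nu)$ in the same way for closing marks. Then $O(\nu)$ is a union of at most $m$ intervals of the preorder, and $C(\nu)$ is a union of at most $m$ intervals of the postorder.

These two sets differ in at most $s$ vertices. Indeed, a vertex in their symmetric difference has both marks written by one region, one inside the subtree of $\nu$ and one outside it. That region is connected, so it contains $\nu$. There is at most one such region, and it writes at most $s$ marks.

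We now count the edges of $H$ that leave $O(\nu)$.

- A vertex and its left child are consecutive in preorder. So at most $2m$ left edges leave $O(\nu)$.
- A vertex and its right child are consecutive in postorder. So at most $2m$ right edges leave $C(\nu)$. Each vertex lies on at most two right edges, so at most $2m+2s$ right edges leave $O(\nu)$.

In total, at most $4m+2s$ edges leave $O(\nu)$.

Order the nodes of $T$ by Lemma 14(c). Order the vertices of $H$ according to the nodes that write their opening marks, breaking ties arbitrarily. One node writes at most $g$ marks. Hence every initial segment of $H$ is a union of at most $f(\sigma+1)$ sets $O(\nu)$ and at most $g$ further vertices, each of degree at most three. Lemma 14(b) gives
$$
\Big\lfloor\frac h{8N}\Big\rfloor\le f(\sigma+1)(4m+2s)+3g .
$$
The right-hand side does not depend on $h$. This is a contradiction for large $h$. ∎

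### 5.4 Consequences

**Theorem 15.** The language $L_3$ is context-free and is described by a closed-star rewb, but it has no context-free grammar of finite index. More generally, the context-free closed-star language $L_{2m+1}$ has no $m$-MCFG of finite index.

*Proof.* Combine Proposition 8 with Theorem 9 for $N=2m+1$. ∎

**Theorem 16.** The language $L$ is context-free and is described by a rewb without captured references, but it is not a unary MCFL. In particular, no closed-star rewb describes it.

*Proof.* The first two assertions are in Proposition 8. A unary $m$-MCFG for $L$ would have finite index and would satisfy the hypothesis of Theorem 9 with $N=2m+1$, which is impossible. The last assertion follows from Fact 2. ∎

Write $\mathrm{CFL}_{\rm fin}$ and $\mathrm{EDT0L}_{\rm fin}$ for the finite-index classes. Recall that the latter is the class of unary MCFLs.

**Corollary 17.** $\mathrm{CFL}_{\rm fin}\subsetneq\mathrm{CFL}\cap\mathrm{EDT0L}_{\rm fin}\subsetneq\mathrm{CFL}\cap\mathrm{EDT0L}$.

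*Proof.* The inclusions are known [22]. By Fact 2 and the two theorems, $L_3$ separates the first pair of classes and $L$ separates the second. ∎

**Corollary 18.** Given a context-free grammar and a rewb that are promised to be equivalent, each of the following is undecidable: whether their language has a closed-star rewb, whether it is a unary MCFL, and whether it has a context-free grammar of finite index.

*Proof.* Given a counter machine $M_0$, modify $M$ so that it first simulates $M_0$ on additional counters and proceeds only if $M_0$ halts. The constructions of Section 4 are effective and yield a grammar and a rewb for the same language.

If $M_0$ halts, the modified machine meets our requirements, and by Theorems 9 and 16 the language has none of the three properties. Otherwise $K=\emptyset$. The language is then $\Sigma^*$, which has all three. ∎

## 6 A rewb that describes an MCFL that is not well-nested

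**Theorem 19.** The language $L'=\{w\natural w\mid w\in L\}$ is described by a rewb and is a 2-MCFL, but it is not a well-nested MCFL of any dimension. In particular, some indexed MCFL is not well-nested.

*Proof.* Let $\alpha$ be the rewb for $L$ from Proposition 8. Then $(_4\,\alpha\,)_4\,\natural\,\backslash4$ describes $L'$, so $L'$ is indexed [19].

Take a context-free grammar for $L$ and apply each of its rules to both components of a pair. This gives a 2-MCFG that derives the pairs $(w,w)$ with $w\in L$. One more rule joins the two components with $\natural$.

Suppose that $L'$ is well-nested. By Fact 3, it is a unary MCFL. Unary MCFLs are closed under finite-state transductions, because the product construction does not increase the number of nonterminals in a rule. Erasing everything from $\natural$ onward then shows that $L$ is a unary MCFL, contradicting Theorem 16. ∎

## 7 Conclusions

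We have answered (Q1), (Q2) and (Q3) negatively. The table summarizes the counterexamples.

| Language | Described by | Also lies in | Does not lie in |
|---|---|---|---|
| $L_3$ | a closed-star rewb | CFL and unary MCFL | $\mathrm{CFL}_{\rm fin}$ |
| $L$ | a rewb without captured references | CFL | unary MCFL |
| $L'$ | a rewb | 2-MCFL | well-nested MCFL |

The language $L$ can be specified by copying without branching, or by branching without copying. It has no MCFG that avoids branching and no rewb that is closed-star. Thus the closed-star condition does not capture the rewb languages that are multiple context-free, or even those that are context-free.

We have not characterized the overlap of rewbs and CFLs. Our grammars are highly ambiguous, since they guess an inconsistency. As future work, we would like to know whether (Q1) has a positive answer for unambiguous or deterministic CFLs. We would also like to know whether some context-free rewb language needs a captured reference.

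## Appendix A. Proof of Lemma 10

Choose the $N-1$ bijections independently and uniformly at random. Three accidents with different keys involve six distinct items, arranged in three pairs that each contain a chord. There are at most $R^2$ choices of two windows, and then at most $s^6$ choices of such items.

Fix one choice. Reveal the keys pair by pair, with a chord last in each pair. Given the keys of at most five other items, the key of a chord is uniform on a set of at least $n-5$ values. So all three pairs have matching keys with probability at most $(n-5)^{-3}$.

The probability that the conclusion of the lemma fails is therefore at most
$$
\frac{R^2s^6}{(n-5)^3}\le\frac{9N^2s^6n^2}{(n-5)^3},
$$
which is less than $1$ for large $h$. ∎

## Appendix B. Proof of Lemma 11

Process the tree from the leaves upward. Select a node if its subtree writes more than $s$ marks that are not written in the subtree of a previously selected node. At most $R/s$ nodes are selected. After they are deleted, every component writes at most $s$ marks, because its top node was not selected.

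Let $Z$ be the closure of the selected set under lowest common ancestors. Then $|Z|\le2R/s$, and each region still writes at most $s$ marks. The top node of a region is the root or a child of a node of $Z$, so $q\le f|Z|+1$.

At most one node of $Z$ has its parent in a given region. Two such nodes would be incomparable, and their lowest common ancestor would lie both in the region and in $Z$. So a region with top node $\nu$ writes either $Y(\nu)$ or $Y(\nu)\setminus Y(z)$ for a single node $z$. Either set is a union of at most $2m$ intervals. ∎

## Appendix C. Proof of Lemma 14

**(a)** Let $\omega=\sum_{v\in S}2^{-\mathrm{depth}(v)}$, and let $r$ be the largest number of levels of a complete binary tree that embeds in $S$. We show $\omega\le2r$ by induction. Both numbers are $0$ for the empty tree.

Let $\omega_1,\omega_2$ and $r_1,r_2$ be the corresponding numbers for the two subtrees of the root, with depths measured in those subtrees. We always have $r\ge\max(r_1,r_2)$. If the root is not in $S$, then
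$$
\omega=\tfrac12(\omega_1+\omega_2)\le r_1+r_2\le2r.
$$
If the root is in $S$, then also $r\ge1+\min(r_1,r_2)$, and so $\omega\le1+r_1+r_2\le2r$.

**(b)** The statement is immediate for $d\le3$. Let $d\ge4$. The path between the first and last vertices of the order avoids at least one of the four subtrees rooted at depth two.

By induction, some initial segment is left by at least $\lfloor d/2\rfloor-1\ge1$ edges of that subtree. This segment is nonempty and proper, so it contains the first vertex and not the last. Hence an edge of the path leaves it as well.

**(c)** List the nodes in postorder, always visiting first a child of largest Strahler number. Any other child has a smaller Strahler number than its parent.

Consider a proper initial segment, and let $\nu$ be the next node in the order. The segment consists of full subtrees whose roots are children of nodes on the path from the root to $\nu$. A node of this path other than $\nu$ contributes subtrees only if the path continues to a child that is not visited first. The Strahler number then drops, so this happens at most $\sigma$ times.

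Thus at most $\sigma+1$ nodes contribute, each with at most $f$ subtrees. The only remaining initial segment is the whole tree. ∎
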